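\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Gluing formulae for Landau-Ginzburg models]{Short proofs of the gluing formulae for higher rank Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a quasi-Fano variety degenerates into two components, Doran, Kostiuk and You relate its Landau-Ginzburg mirror to the rank $2$ mirrors of the components by formulae for Euler numbers, periods and $I$-functions. We give short, self-contained proofs of all three. The formula for Euler numbers needs only inclusion-exclusion and the Gauss-Bonnet theorem, and the same argument works in every rank. The formula for periods follows from Cauchy's integral formula and homogeneity, without computing any period.
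\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We consider a quasi-Fano variety $X$ of dimension $\mathrm d$ with a smooth anticanonical divisor $D$, and a semi-stable degeneration of $X$ to $X_1\cup_{D_0}X_2$ in which $D$ breaks into $D_1\cup_{D_{12}}D_2$. The anticanonical divisor $D_0+D_i$ of $X_i$ has two components, so the mirror of $(X_i,D_0+D_i)$ is a Landau-Ginzburg (LG) model with two potentials. Doran, Kostiuk and You \cite{DKY21} conjecture that gluing these two models gives the mirror $(X^\vee,W)$ of $(X,D)$. This extends the Calabi-Yau conjecture of Doran, Harder and Thompson \cite{DHT}.

The main results of \cite{DKY21} are three formulae supporting the conjecture, and we reprove them here. The first is topological.

\begin{theorem}[{\cite[Theorem 1.2]{DKY21}}; see Theorem \ref{thm:euler}]\label{intro:euler}
If $(X^\vee,W)$ is the glued model and $t$ is a regular value of $W$, then
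\[
\chi(X)=(-1)^{\mathrm d}\chi(X^\vee,W^{-1}(t)),\qquad \chi(D)=(-1)^{\mathrm d-1}\chi(W^{-1}(t)).
\]
\end{theorem}

The other two concern complete intersections in toric varieties. There the second component is a blow-up, written $\tilde X_2$, and $\star_q$ denotes the Hadamard product in $q$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{DKY21}}; see Theorems \ref{thm:period} and \ref{thm:I}]\label{intro:period}
The relative periods and the $I$-functions satisfy
\begin{align*}
f_0^X\star_q f_0^{D_0}&=\frac1{2\pi i}\oint f_0^{X_1}\star_q f_0^{\tilde X_2}\,\frac{dy}y,\\
I^X\star_q I^{D_0}&=\frac1{2\pi i}\oint I^{X_1}\star_q I^{\tilde X_2}\,\frac{dy}y.
\end{align*}
\end{theorem}

In \cite{DKY21}, Theorem \ref{intro:euler} is deduced from the Calabi-Yau case \cite[Theorem 2.3]{DHT}, a relative Mayer-Vietoris sequence, the Wang sequence, and a smoothing formula quoted from \cite[Proposition IV.6]{Lee06}. In Section \ref{sec:gluing} we keep the plan of \cite{DHT}, which is to add the contributions of the two halves, but we quote none of these results. Inclusion-exclusion handles the mirror, and one Chern class on the total space handles the degeneration. In Section \ref{sec:snc} the same two lemmas give the theorem in every rank by one chain of equalities. This replaces the separate arguments for ranks $0$, $1$ and $2$ in \cite{DHT} and \cite{DKY21}.

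The larger saving is in the formula for periods. The proof in \cite{DKY21}, modelled on \cite{DKY19}, starts from a hypergeometric formula for $f_0^{D_0}$, derives the other three series by binomial expansion, and compares them. We observe that all four periods come from a single series $P(u,v)$ in $q$ whose coefficients are monomials in $u$ and $v$. Every such series satisfies
\[
P(u,v)\star_q P(1,1)=P(1,v)\star_q P(u,1),
\]
and the gluing formula is the integral of this identity over a circle in the line $u+v=1$. The coefficients of $P$ never have to be known. Section \ref{sec:example} shows this in an example and Section \ref{sec:toric} proves it in general. For $I$-functions we do compare coefficients, after reducing to a linear identity that involves one cancellation.

The ingredients are known. The Chern class argument is the two-component case of the logarithmic Gauss-Bonnet formula combined with specialization; see \cite{Silvotti} and \cite{Aluffi}. Periods are written as torus integrals in \cite{BvS}. The rescaling behind the homogeneity of $P$ is the one used in \cite{DKY19,DKY21} to find generalized functional invariants. Recovering a period as a residue of fibrewise periods is the iterative construction of \cite{DM} and \cite[Section 2.2.1]{DKY19}. For other work on gluing higher rank models, see \cite{BD}, which uses the Gross-Siebert program, and \cite{Lee24}, which treats Calabi-Yau degenerations whose dual complex is a simplex.

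\section{Euler numbers of glued LG models}\label{sec:gluing}

\subsection{Set-up}\label{sec:setup}
Spaces whose Euler numbers appear have finite-dimensional cohomology, and $\chi(M,N)=\chi(M)-\chi(N)$. By inclusion-exclusion we mean the identity
\[
\chi(M_1\cup M_2)=\chi(M_1)+\chi(M_2)-\chi(M_1\cap M_2),
\]
which holds for open subsets and for unions of transverse closed submanifolds.

\begin{definition}[{\cite[Section 2.1]{DHT}}]
Let $\mathcal V$ be a complex manifold with a proper holomorphic map to a disc. Suppose that the central fibre is the reduced union of smooth divisors $V_1$ and $V_2$ meeting transversally along $Z$, and that the other fibres are smooth. Any one of these other fibres is a \emph{smoothing} of $V_1\cup_ZV_2$.
\end{definition}

For $i=1,2$, let $X_i$ be a quasi-Fano variety of dimension $\mathrm d$ with a simple normal crossings anticanonical divisor $D_0+D_i$, where $D_0\cap D_1=D_0\cap D_2=D_{12}$. Let
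\[
(h_{i1},h_{i2})\colon X_i^\vee\to\mathbb C^2
\]
be a rank $2$ LG model mirror to $(X_i,D_0+D_i)$. Fix a general $t\in\mathbb C$ and put $D_i^\vee=h_{i2}^{-1}(t)$. The hypothesis that these models are mirrors enters only through the relations
\begin{equation}\label{eq:mirror}
\chi(X_i^\vee,D_i^\vee)=(-1)^{\mathrm d}\chi(X_i,D_0),\qquad
\chi(D_i^\vee)=(-1)^{\mathrm d-1}\chi(D_i,D_{12}).
\end{equation}
These are the same inputs as in the original proof. The first is how the hypothesis is read in \cite[Section 2.2]{DKY21}. The second is how it is read, for the rank $1$ model $(D_i^\vee,h_{i1})$, in the proof of \cite[Theorem 2.3]{DHT}.

\begin{remark}
The mirror relations can also be stated one stratum at a time, as in \cite[Section 8]{DKY21}. Let $D_0^\vee$ be a general fibre of $h_{i1}$ and let $D_{12}^\vee=D_0^\vee\cap D_i^\vee$. The relations are then
\begin{align*}
\chi(X_i^\vee,D_0^\vee\cup D_i^\vee)&=(-1)^{\mathrm d}\chi(X_i),&
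\chi(D_0^\vee,D_{12}^\vee)&=(-1)^{\mathrm d-1}\chi(D_0),\\
\chi(D_i^\vee,D_{12}^\vee)&=(-1)^{\mathrm d-1}\chi(D_i),&
\chi(D_{12}^\vee)&=(-1)^{\mathrm d-2}\chi(D_{12}).
\end{align*}
Adding the two equations in each row gives \eqref{eq:mirror}.
\end{remark}

The glued model of \cite[Section 2.2]{DKY21} is formed by identifying the regions $\{|h_{i1}|>r_i\}$ of $X_1^\vee$ and $X_2^\vee$, for large $r_i$. Thus $X^\vee=X_1^\vee\cup X_2^\vee$ is an open cover, and the proper map $W\colon X^\vee\to\mathbb C$ restricts to $h_{i2}$ on $X_i^\vee$. In particular $W^{-1}(t)=D_1^\vee\cup D_2^\vee$. In this construction both overlaps, $X_1^\vee\cap X_2^\vee$ and $D_1^\vee\cap D_2^\vee$, are fibre bundles over an annulus.

\subsection{Topological gluing}
We need one additivity statement on each side of the mirror.

\begin{lemma}\label{lem:neck}
If $M=M_1\cup M_2$ is an open cover and $M_1\cap M_2$ is a fibre bundle over an annulus, then $\chi(M)=\chi(M_1)+\chi(M_2)$.
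\end{lemma}

\begin{proof}
Let $\Phi$ be the fibre. Cover the annulus by two open sectors that meet in two disjoint sectors. The bundle is trivial over each sector, so $\chi(M_1\cap M_2)=2\chi(\Phi)-2\chi(\Phi)=0$. Now apply inclusion-exclusion to $M$.
\end{proof}

\begin{lemma}\label{lem:smoothing}
If $V$ is a smoothing of $V_1\cup_ZV_2$, then $\chi(V)=\chi(V_1,Z)+\chi(V_2,Z)$.
\end{lemma}

\begin{proof}
On the total space $\mathcal V$, put $e_i=c_1(\mathcal O(V_i))$ and
\[
\gamma=\frac{c(T\mathcal V)}{(1+e_1)(1+e_2)},\qquad\text{so that}\qquad
\gamma=\frac{c(T\mathcal V)}{1+e_1}-e_2\gamma .
\]
The fibre $V$ misses $V_1\cup V_2$ and has trivial normal bundle, so $\gamma|_V=c(TV)$. By adjunction, $\gamma|_Z=c(TZ)$ and $c(T\mathcal V)/(1+e_1)$ restricts to $c(TV_1)$. Since $e_2\cap[V_1]=[Z]$, the Gauss-Bonnet formula $\int_Mc(TM)=\chi(M)$ for compact complex manifolds gives
\[
\int_V\gamma=\chi(V),\qquad \int_{V_1}\gamma=\chi(V_1)-\chi(Z),
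\]
and likewise for $V_2$. The fibres of the family are homologous in $\mathcal V$, so $[V]=[V_1]+[V_2]$ and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:euler}
In the setting of Section \ref{sec:setup}, let $X$ and $D$ be smoothings of $X_1\cup_{D_0}X_2$ and $D_1\cup_{D_{12}}D_2$. For every regular value $t$ of $W$,
\[
\chi(X)=(-1)^{\mathrm d}\chi(X^\vee,W^{-1}(t)),\qquad \chi(D)=(-1)^{\mathrm d-1}\chi(W^{-1}(t)).
\]
\end{theorem}

\begin{proof}
The proper map $W$ is holomorphic on each $X_i^\vee$, so it has countably many critical values. Its regular fibres are therefore diffeomorphic, and we may take $t$ general.

Sum each relation in \eqref{eq:mirror} over $i=1,2$. By Lemma \ref{lem:neck}, the left sides add up to $\chi(X^\vee,W^{-1}(t))$ and $\chi(W^{-1}(t))$. By Lemma \ref{lem:smoothing}, the right sides add up to $(-1)^{\mathrm d}\chi(X)$ and $(-1)^{\mathrm d-1}\chi(D)$.
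\end{proof}

The statement in \cite{DKY21} also imposes conditions on canonical classes. They are not needed once the smoothings and the glued model are given.

\section{Example: the quartic threefold}\label{sec:example}

This section only illustrates the method. A quartic threefold $X$ degenerates to a cubic threefold $X_1$ and a blow-up $\tilde X_2$ of $\mathbb P^3$, meeting in a cubic surface $D_0$. Put
\[
P(u,v)=\sum_{d\ge0}\frac{(3d)!}{(d!)^3}\,\frac{(q/t)^d}{u^{3d+1}v^{d+1}}.
\]
The four periods listed in \cite[Section 4]{DKY21} are
\begin{align*}
f_0^{D_0}&=P(1,1),& f_0^{X_1}&=yP(1,y),\\
f_0^{\tilde X_2}&=P(1-y,1),& f_0^X&=\frac1{2\pi i}\oint P(1-y,y)\,dy.
\end{align*}
In a Hadamard product, it does not matter which factor carries the power of $u$ and which carries the power of $v$. Hence
\[
P(1-y,y)\star_qP(1,1)=P(1,y)\star_qP(1-y,1),
\]
and integrating in $y$ gives the gluing formula. Taking instead $(u,v)=(1-q_0/y,\,1-y)$ and integrating against $dy/y$ gives the formula for the threefold in $\mathbb P^4\times\mathbb P^1$ studied in \cite[Section 3]{DKY21}.

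\section{Complete intersections in toric varieties}\label{sec:toric}

\subsection{Set-up}
We use the data of \cite[Section 5]{DKY21}. The ambient toric variety $Y$ has a nef integral basis $p_1,\dots,p_r$ of $H^2(Y)$ and toric divisors $\mathbf D_j=\sum_im_{ij}p_i$ for $1\le j\le m$. Attach a variable $x_j$ to $\mathbf D_j$. The indices $j$ are partitioned into $s+3$ groups. Summing the divisors, and the variables, within each group gives
\[
a,\ b,\ \rho_1,\dots,\rho_{s+1}\qquad\text{and}\qquad A,\ B,\ F_1,\dots,F_{s+1}.
\]
The classes $a,b,\rho_1,\dots,\rho_s$ are nef. In \cite{DKY21}, our $a,b,A,B$ are called $\rho_{0,1},\rho_{0,2},F_{0,1},F_{0,2}$.

Inside a complete intersection of type $(\rho_1,\dots,\rho_s)$, the varieties $X$, $X_1$ and $X_2$ are general hypersurfaces of classes $a+b$, $a$ and $b$. Let $D_0=X_1\cap X_2$, and let $\tilde X_2$ be the blow-up of $X_2$ along $X\cap D_0$. Then $X$ degenerates to $X_1\cup_{D_0}\tilde X_2$.

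For $d\in H_2(Y,\mathbb Z)$ we write
\[
q^d=\prod_iq_i^{\langle p_i,d\rangle},\qquad x^d=\prod_jx_j^{\langle\mathbf D_j,d\rangle},\qquad
\alpha=\langle a,d\rangle,\qquad\beta=\langle b,d\rangle .
\]
The Hadamard product is $\bigl(\sum g_dq^d\bigr)\star_q\bigl(\sum g'_dq^d\bigr)=\sum g_dg'_dq^d$.

After the identification of parameters made in \cite[Section 5.2]{DKY21}, the fibres of the four Hori-Vafa mirrors all lie in
\[
T_q=\Bigl\{x\in(\mathbb C^*)^m:\ \prod_jx_j^{m_{ij}}=q_i\text{ for }1\le i\le r\Bigr\}.
\]
They share the equations $F_1=\dots=F_s=1$ and $F_{s+1}=t$. The remaining equations are listed below, together with the functions $G$ that define the periods. Here $y$ is the coordinate along which the two rank $2$ models are glued.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l}
\text{mirror of}&\text{remaining equations}&G\\ \hline
X& A+B=1&(1-A-B)^{-1}\\
D_0& A=1,\ B=1&(1-A)^{-1}(1-B)^{-1}\\
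X_1& A=1,\ B=y&(1-A)^{-1}(1-B/y)^{-1}\\
\tilde X_2& A=1-y,\ B=1&(1-y-A)^{-1}(1-B)^{-1}
\end{array}
\]

\begin{definition}\label{def:period}
Let $\Omega=(1-F_{s+1}/t)^{-1}\prod_{l=1}^s(1-F_l)^{-1}$. For a function $G$ holomorphic at $x=0$, put
\[
\Pi(G)=\sum_d\bigl(\text{Taylor coefficient of $x^d$ in }G\Omega\bigr)\,q^d,
\]
summed over the classes $d$ with all $\langle\mathbf D_j,d\rangle\ge0$. The \emph{holomorphic relative periods} $f_0^X$, $f_0^{D_0}$, $f_0^{X_1}$ and $f_0^{\tilde X_2}$ are the series $\Pi(G)$ for the four functions in the table.
\end{definition}

This is the usual period integral \cite{BvS}, namely the average of $G\Omega$ over a compact torus in $T_q$ on which the $|x_j|$ are small constants. Indeed $x^d=q^d$ on that torus, and every other monomial has average zero. Remark \ref{rmk:series} checks that these are the series of \cite{DKY21}.

\subsection{Homogeneity and functional invariants}
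For $u,v\in\mathbb C^*$, define
\[
P(u,v)=\Pi\left(\frac1{(u-A)(v-B)}\right).
\]
Three of the periods are values of $P$ by definition:
\begin{equation}\label{eq:three}
f_0^{D_0}=P(1,1),\qquad f_0^{X_1}=yP(1,y),\qquad f_0^{\tilde X_2}=P(1-y,1).
\end{equation}

\begin{lemma}\label{lem:exchange}
We have $P(u,v)\star_qP(1,1)=P(1,v)\star_qP(u,1)$.
\end{lemma}

\begin{proof}
The monomial $x^d$ has degree $\alpha$ in the variables of $A$ and degree $\beta$ in those of $B$, and none of these variables occurs in $\Omega$. So in the expansion $\sum_{k,l}A^kB^lu^{-k-1}v^{-l-1}$, only the term $(k,l)=(\alpha,\beta)$ contributes to $q^d$. Hence
\begin{equation}\label{eq:homog}
P(u,v)=\sum_dc_d\,u^{-\alpha-1}v^{-\beta-1}q^d
\end{equation}
with $c_d$ independent of $u$ and $v$. Both sides of the lemma equal $\sum_dc_d^2\,u^{-\alpha-1}v^{-\beta-1}q^d$.
\end{proof}

\begin{remark}
By \eqref{eq:homog}, $uvP(u,v)$ is the pullback of $f_0^{D_0}$ under the substitution $\lambda(u,v)\colon q^d\mapsto u^{-\alpha}v^{-\beta}q^d$. The generalized functional invariants of the mirrors of $X$, $X_1$ and $\tilde X_2$ are $\lambda(1-y,y)$, $\lambda(1,y)$ and $\lambda(1-y,1)$. So Lemma \ref{lem:exchange} is the product relation of \cite[Section 5.2]{DKY21}, read as a statement about Hadamard products.
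\end{remark}

\subsection{Periods}

\begin{theorem}\label{thm:period}
As series in $q$,
\[
f_0^X(q)\star_qf_0^{D_0}(q)=\frac1{2\pi i}\oint_{|y|=1/2}f_0^{X_1}(q,y)\star_qf_0^{\tilde X_2}(q,y)\,\frac{dy}y .
\]
\end{theorem}

\begin{proof}
For $|A|,|B|<1/2$, Cauchy's formula gives
\[
\frac1{1-A-B}=\frac1{2\pi i}\oint_{|y|=1/2}\frac{dy}{(1-y-A)(y-B)},
\]
since $y=B$ is the only pole inside the circle. Taylor coefficients in $x$ may be taken under the integral sign, so applying $\Pi$ yields $f_0^X=\frac1{2\pi i}\oint P(1-y,y)\,dy$. By Lemma \ref{lem:exchange},
\[
f_0^X\star_qP(1,1)=\frac1{2\pi i}\oint P(1,y)\star_qP(1-y,1)\,dy,
\]
which is the assertion by \eqref{eq:three}.
\end{proof}

\begin{remark}\label{rmk:series}
The proof did not use the value of $c_d$. To compare with \cite[Section 5.3]{DKY21}, note that the multinomial theorem gives
\[
c_d=\alpha!\,\beta!\,N_d,\qquad\text{where}\quad
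N_d=t^{-\langle\rho_{s+1},d\rangle}\,\frac{\prod_{l=1}^{s+1}\langle\rho_l,d\rangle!}{\prod_{j=1}^m\langle\mathbf D_j,d\rangle!}.
\]
The coefficients of $q^d$ in $f_0^X$, $f_0^{D_0}$, $f_0^{X_1}$ and $f_0^{\tilde X_2}$ are $N_d$ times
\[
(\alpha+\beta)!,\qquad\alpha!\,\beta!,\qquad\alpha!\,\beta!\,y^{-\beta},\qquad\beta!\sum_{k\ge0}\frac{(\alpha+k)!}{k!}y^k .
\]
These are the series of that paper, where $t$ is absorbed into $q$. When $\rho_{s+1}$ is nef only on a toric subvariety, that paper sets some $q_i$ to zero. This commutes with $\star_q$ and with the integral, so that case is included.
\end{remark}

We turn to the $I$-functions of \cite[Section 5.3]{DKY21}. For $\xi\in H^2(Y)$ and $n\ge0$, write $(\xi)_n=\prod_{k=1}^n(\xi+k)$. This is a unit of $H^*(Y,\mathbb Q)$ because $\xi$ is nilpotent. Each $I$-function has the form
\[
I=e^{\sum_ip_i\log q_i}\sum_{d\in\operatorname{NE}(Y)_{\mathbb Z}}I_d\,q^d,
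\]
and $\alpha,\beta\ge0$ in this sum because $a$ and $b$ are nef. The coefficients are
\begin{align*}
I_d^X&=C_d\,(a+b)_{\alpha+\beta},&
I_d^{X_1}&=C_d\,(a)_\alpha(b)_\beta\,y^{-b-\beta},\\
I_d^{D_0}&=C_d\,(a)_\alpha(b)_\beta,&
I_d^{\tilde X_2}&=C_d\,(b)_\beta\sum_{k\ge0}\frac{(a+p_0)_{\alpha+k}}{(p_0)_k}\,y^{p_0+k}.
\end{align*}
Here $y^\xi=e^{\xi\log y}$, and $p_0$ is the extra divisor class of the blow-up. The common factor $C_d\in H^*(Y,\mathbb Q)$ collects the hypergeometric factors of $\mathbf D_1,\dots,\mathbf D_m$ and $\rho_1,\dots,\rho_{s+1}$; for our purposes it may be arbitrary. As in \cite{DKY21}, the product $\star_q$ treats the $\log q_i$ as constants, and the integral is the termwise residue at $y=0$.

\begin{theorem}\label{thm:I}
With $p_0=b$,
\[
I^X(q)\star_qI^{D_0}(q)=\frac1{2\pi i}\oint I^{X_1}(q,y)\star_qI^{\tilde X_2}(q,y)\,\frac{dy}y .
\]
\end{theorem}

\begin{proof}
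The prefactors in $\log q_i$ agree, and $I_d^{X_1}=y^{-b-\beta}I_d^{D_0}$. So it suffices to prove the linear identity
\[
I_d^X=\frac1{2\pi i}\oint y^{-b-\beta}I_d^{\tilde X_2}\,\frac{dy}y .
\]
The residue selects the term $k=\beta$. In that term $(b)_\beta$ cancels, leaving $C_d\,(a+b)_{\alpha+\beta}$.
\end{proof}

\section{Simple normal crossings pairs}\label{sec:snc}

We now replace $D$ by a simple normal crossings anticanonical divisor $D_1+\dots+D_n$ of $X$, where $n\ge0$. The component $X_i$ carries the divisor $D_0+D_{i1}+\dots+D_{in}$, and its mirror $X_i^\vee$ has potentials $h_{i0},\dots,h_{in}$. Gluing along $h_{10}$ and $h_{20}$ gives $X^\vee$ with potentials $h_1,\dots,h_n$.

Fix a general $t\in\mathbb C^n$. For $J\subseteq\{1,\dots,n\}$, put
\[
D_J=\bigcap_{j\in J}D_j,\quad D_{i,J}=\bigcap_{j\in J}D_{ij},\quad
D_J^\vee=\bigcap_{j\in J}h_j^{-1}(t_j),\quad D_{i,J}^\vee=\bigcap_{j\in J}h_{ij}^{-1}(t_j),
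\]
where an empty intersection is the whole space. Let $D_{i,J}^\circ$ be the complement in $D_{i,J}$ of $D_0$ and of the $D_{ij}$ with $j\notin J$. The hypotheses are those of Section \ref{sec:gluing}, imposed for each $J$:
\begin{itemize}
\item $D_J$ is a smoothing of $D_{1,J}\cup D_{2,J}$, with double locus $D_0\cap D_{1,J}=D_0\cap D_{2,J}$;
\item the overlap of the open cover $D_J^\vee=D_{1,J}^\vee\cup D_{2,J}^\vee$ is a fibre bundle over an annulus;
\item the mirror relation $\chi(D_{i,J}^\vee)=(-1)^{\mathrm d-|J|}\chi(D_{i,J}^\circ)$ holds for $i=1,2$.
\end{itemize}
For $n=1$, the last condition is equivalent to \eqref{eq:mirror}.

\begin{theorem}\label{thm:snc}
For $K\subseteq\{1,\dots,n\}$, let $\partial D_K^\vee=\bigcup_{j\notin K}D_{K\cup\{j\}}^\vee$. Then
\[
\chi(D_K)=(-1)^{\mathrm d-|K|}\chi(D_K^\vee,\partial D_K^\vee).
\]
In particular, $\chi(X)=(-1)^{\mathrm d}\chi\bigl(X^\vee,\bigcup_jh_j^{-1}(t_j)\bigr)$.
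\end{theorem}

\begin{proof}
We have
\begin{align*}
(-1)^{\mathrm d-|K|}\chi(D_K^\vee,\partial D_K^\vee)
&=\sum_{J\supseteq K}(-1)^{\mathrm d-|J|}\chi(D_J^\vee)
=\sum_{i=1}^2\sum_{J\supseteq K}\chi(D_{i,J}^\circ)\\
&=\sum_{i=1}^2\chi(D_{i,K},D_0\cap D_{i,K})=\chi(D_K).
\end{align*}
The first equality is inclusion-exclusion. The second is Lemma \ref{lem:neck} together with the mirror relation. The third holds because the $D_{i,J}^\circ$ with $J\supseteq K$ stratify $D_{i,K}\setminus D_0$, and Euler numbers of complex varieties are additive over strata. The last is Lemma \ref{lem:smoothing}.
\end{proof}

The case $n=0$ is \cite[Theorem 2.3]{DHT}, the case $n=1$ is Theorem \ref{thm:euler}, and the case $n=2$ is the gluing theorem of \cite[Section 8]{DKY21}.

For toric complete intersections, passing to rank $n$ splits the last group of variables into $n$ groups. This changes only $\Omega$ and $C_d$, so Theorems \ref{thm:period} and \ref{thm:I} hold in every rank with the same proofs.

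\begin{thebibliography}{DKY21}

\bibitem[Alu]{Aluffi}
P.~Aluffi, \emph{Verdier specialization via weak factorization}, arXiv:1009.2483.

\bibitem[BD]{BD}
L.~J. Barrott and C.~F. Doran, \emph{Towards the Doran-Harder-Thompson conjecture via the Gross-Siebert program}, arXiv:2105.02617.

\bibitem[BvS]{BvS}
V.~V. Batyrev and D.~van Straten, \emph{Generalized hypergeometric functions and rational curves on Calabi-Yau complete intersections in toric varieties}, Comm. Math. Phys. \textbf{168} (1995), 493--533.

\bibitem[DHT]{DHT}
C.~F. Doran, A.~Harder and A.~Thompson, \emph{Mirror symmetry, Tyurin degenerations and fibrations on Calabi-Yau manifolds}, arXiv:1601.08110.

\bibitem[DKY19]{DKY19}
C.~F. Doran, J.~Kostiuk and F.~You, \emph{The Doran-Harder-Thompson conjecture for toric complete intersections}, arXiv:1910.11955.

\bibitem[DKY21]{DKY21}
C.~F. Doran, J.~Kostiuk and F.~You, \emph{Degenerations, fibrations and higher rank Landau-Ginzburg models}, arXiv:2112.12891.

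\bibitem[DM]{DM}
C.~F. Doran and A.~Malmendier, \emph{Calabi-Yau manifolds realizing symplectically rigid monodromy tuples}, Adv. Theor. Math. Phys. \textbf{23} (2019).

\bibitem[Lee06]{Lee06}
N.-H. Lee, \emph{Constructive Calabi-Yau manifolds}, Ph.D. thesis, University of Michigan, 2006.

\bibitem[Lee24]{Lee24}
S.~Lee, \emph{Semistable degenerations of Calabi-Yau manifolds and mirror P=W conjectures}, Forum Math. Sigma \textbf{12} (2024), e94.

\bibitem[Sil]{Silvotti}
R.~Silvotti, \emph{On a conjecture of Varchenko}, arXiv:alg-geom/9503016.

\end{thebibliography}

\end{document}
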